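# SPATIAL EXTREMES: BEST RATES OF ESTIMATION FOR THE STATIONARY MODELS

Claude

*Autonomous unpublished manuscript*

We determine minimax rates for the dependence parameter in the moving maximum models of de Haan and Pereira [*Ann. Statist.* **34** (2006) 146–168], under their second-order condition with exponent $\alpha>0$ and with unknown marginal distributions. The usual rate $n^{-\alpha/(2\alpha+1)}$ is optimal for the normal and exponential models, and for the $t$-model at two sites. For the $t$-model at three or more sites on the line, or at sites in general position in the plane, it can be improved for every $\alpha$. We construct a rank-based estimator with error of order $n^{-\alpha/(\alpha+1)}$ for $\alpha<1$, $n^{-1/2}(\log n)^{-1/D}$ for $\alpha=1$ and $n^{-3\alpha/(2\alpha+4)}$ for $\alpha>1$, where $D$ is the dimension of the space. We prove that these rates are optimal.

**1. Introduction.** This paper asks how accurately the strength of tail dependence in a stationary max-stable model can be estimated from observations at finitely many sites.

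De Haan and Pereira [5] consider moving maximum processes on $\mathbb R^D$, $D=1,2$, generated by a probability density $\phi_\beta(s)$ proportional to

$$\exp(-\beta^2|s|^2/2),\qquad \exp(-\beta\|s\|_1)\qquad\text{or}\qquad(\theta+|s|^2)^{-a},\quad \theta=(2a-D)/\beta^2 .$$

These are the normal model, the exponential model and the $t$-model; $a>D/2$ is known. At distinct sites $t_1,\dots,t_d$, $d\ge2$, the tail dependence function is

$$L_\beta(x)=\int\max_j x_j\phi_\beta(s-t_j)\,ds .$$

We observe $n$ independent copies of a vector $X\in\mathbb R^d$ with law $F$ and continuous marginals $F_j$, and we assume

$$\big|P\{1-F_j(X_j)\le x_j\text{ for some }j\}-L_\beta(x)\big|\le M|x|^{1+\alpha},\qquad x\in[0,1]^d. \tag{1.1}$$

This is condition (3.3) of [5] with the constant made explicit. Let $\mathcal F$ be the class of all such $F$, with $\alpha$ and $M$ given and $\beta$ in a fixed nondegenerate compact subinterval of $(0,\infty)$. As in [7], nothing more is required of the marginals.

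The main theorems of [5] give errors of order $k^{-1/2}$ for $k=o(n^{2\alpha/(2\alpha+1)})$. Einmahl, Krajina and Segers [8] and Einmahl, Kiriliouk, Krajina and Segers [7] developed M-estimators, the latter with optimal weights. Bücher, Choi, Effertz and Volgushev [4] extended the theory to growing dimension. Falk [10] and Aulbach and Falk [2] proved efficiency results for $\beta$ within a point process of exceedances with standardized marginals. In all this work the error is of order $k^{-1/2}$, which under (1.1) leads at best to

$$r_n^0=n^{-\alpha/(2\alpha+1)}.$$

Drees and Huang [6] showed that $r_n^0$ is optimal for nonparametric estimation of $L$. Bias correction [11] needs assumptions stronger than (1.1).

Say that the sites are *in general position* if $D=1$ and $d\ge3$, or if $D=2$ and they do not all lie on one circle or line. We show that for the $t$-model with such sites the minimax rate over $\mathcal F$ is

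$$r_n=\begin{cases}n^{-\alpha/(\alpha+1)},&\alpha<1,\\ n^{-1/2}(\log n)^{-1/D},&\alpha=1,\\ n^{-3\alpha/(2\alpha+4)},&\alpha>1.\end{cases}\tag{1.2}$$

The max-stable process itself has $\alpha=1$. In that case, on the line, $n^{-1/3}$ is replaced by $n^{-1/2}/\log n$. For the normal and exponential models at any sites, and for the $t$-model at two sites, we show that the minimax rate is $r_n^0$.

This settles every case on the line. One planar case remains open: the $t$-model at $d\ge3$ sites on a common circle or line. There we prove only that the rate lies between $r_n$ and $r_n^0$. Our estimator uses the value of $\alpha$, and we do not derive its limit distribution.

The exponent measure of a moving maximum process is singular when there are enough sites (cf. [12] for the normal model). What distinguishes the $t$-model is that its support determines $\beta$ even after unknown increasing transformations of the coordinates. Rigidity of this kind belongs to web geometry [3]. Einmahl and van den Akker [9] observed that a known nonsmooth copula can allow very fast estimation of marginals. We also use sample splitting and orthogonality to nuisance directions, both standard in semiparametric theory [15], and the tail modification of Hall and Welsh [14].

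Section 2 describes the exponent measure of the $t$-model. Section 3 treats the estimator and Section 4 the lower bounds.

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the model, the sites and $\mathcal F$. We fix a smooth even function $\chi:\mathbb R\to[0,1]$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. A box is a product of intervals, and $\mathbf 1=(1,\dots,1)$.

**2. The exponent measure of the $t$-model, in $\mathbb R$ and $\mathbb R^2$.** We use the parameter $\theta$, and a dot denotes differentiation with respect to it. Put $\psi_j(s,\theta)=a\log(\theta+|s-t_j|^2)$. Let $\nu_\theta$ be the image of $C_\theta e^r\,dr\,ds$ under

$$z_j=r+\psi_j(s,\theta),\tag{2.1}$$

where $C_\theta$ is the normalizing constant of $\phi_\beta$. Then $\nu_\theta\{z_j\le\log x_j\text{ for some }j\}=L_\beta(x)$. First we look at two sites.

PROPOSITION 2.1. *Let $i\ne j$, $t=|t_i-t_j|/2$ and $\kappa=t/\sqrt{t^2+\theta}$. With the first axis pointing from $t_i$ to $t_j$, put*

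$$y=\frac{s-(t_i+t_j)/2}{\sqrt{t^2+\theta}},\qquad \xi=\frac{2y_1}{1+|y|^2}.$$

*Then $\Lambda_{ij}:=\psi_i-\psi_j=2a\operatorname{artanh}(\kappa\xi)$. Its extreme values are $\pm c_{ij}$, where $c_{ij}=2a\operatorname{arsinh}(t/\sqrt\theta)$. They are attained at the two points $s_{ij}^\pm$ where $\xi=\pm1$, which we call fold points. If $y$ has density proportional to $(1+|y|^2)^{-a}$, then the density $\pi$ of $\xi$ satisfies*

$$\pi(\xi)\lesssim\frac{(1-\xi^2)^{D/2-1}}{|\xi|},\qquad \Big|\frac{\pi'(\xi)}{\pi(\xi)}\Big|\lesssim\frac1{|\xi|(1-\xi^2)}.\tag{2.2}$$

PROOF. The numbers $\theta+|s-t_i|^2$ and $\theta+|s-t_j|^2$ equal $(t^2+\theta)(1+|y|^2)(1\pm\kappa\xi)$. This gives the first statements. Stereographic projection gives

$$\pi(\xi)\propto(1-\xi^2)^{D/2-1}\int_{S^{D-1}}\big(1-o_D\sqrt{1-\xi^2}\big)^{a-D}do .$$

The expression in brackets is at least $\xi^2/2$. This yields the second bound and, since $a>1/2$, the first bound for $D=1$. For $D=2$ write $o_2=\cos v$, $|v|\le\pi$. The bracket is of order $\xi^2+v^2$ and $a-2>-1$, so the integral is $O(1/|\xi|)$. □

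For the rest of this section the sites are in general position. We retain $q=D+2$ of them on which the functions $1$, $|t|^2$ and the coordinates of $t$ are linearly independent. They cannot be equidistant, so we may assume $|t_1-t_2|\ne|t_1-t_3|$.

The equations $e^{z_j/a}=A|t_j|^2-2B\cdot t_j+C$ determine $A,B,C$ linearly from the $e^{z_j/a}$. Under (2.1) we have $A=e^{r/a}$, $B=As$ and

$$\theta=\Theta(z):=C/A-|B|^2/A^2 .$$

Thus $(r,s,\theta)\mapsto z$ is a diffeomorphism onto an open set $\Omega\subset\mathbb R^q$, and $\nu_\theta$ lives on the hypersurface $S_\theta=\{\Theta=\theta\}$. The derivatives $N_j=\partial\Theta/\partial z_j$ do not depend on $r$, are polynomials in $s$, and sum to zero.

For functions $e=(e_1,\dots,e_q)$ of one variable, write $e(z)=(e_j(z_j))_j$ and

$$Re(z)=\sum_jN_j(z)e_j(z_j).$$

This is the first-order effect on $\Theta$ of errors $e_j$ in the marginals. At a fold point the function $z_i-z_j\mp c_{ij}(\Theta(z))$ has an extremum on $\Omega$, so its gradient vanishes. Hence

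$$\dot c_{ij}\,Re=\pm\{e_i(z_j\pm c_{ij})-e_j(z_j)\}\qquad\text{at }s=s_{ij}^\pm.\tag{2.3}$$

In particular $N_l=0$ there for $l\ne i,j$, and no $N_j$ vanishes identically on $S_\theta$.

PROPOSITION 2.2. *Every $\theta_0>0$ has a neighborhood on which the following statements hold uniformly in $\theta$.*

(i) *There are concentric boxes $B(\rho)=\prod_jI_j(\rho)$, with sides proportional to $\rho$ and $B(2)\subset\Omega$, with the following property. For each locally bounded $e$ there is a constant $c$, $|c|\le\max_j\sup_{I_j(1)}|e_j|$, such that*

$$\sum_j\int_{I_j(\rho)}(e_j-c)^2\lesssim\int_{B(\rho)}(Re)^2d\nu_\theta,\qquad1\le\rho\le3/2 .$$

(ii) *Let $f_1,\dots,f_q$ be smooth, supported in a fixed compact interval, with $\sum_j\int f_j=0$. There is a smooth function $\Gamma f$ of $(r,s)$, supported in a fixed compact set, such that*

$$\int\Gamma f\;Re\,d\nu_\theta=\sum_j\int f_je_j\qquad\text{for all }e.$$

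*If $f$ depends on $\theta$, and $f$ and its derivatives in $(x,\theta)$ are $O(\varepsilon)$, then $\Gamma f$ and its derivatives in $(r,s,\theta)$ are $O(\varepsilon)$.*

PROOF. Choose $z^0\in S_{\theta_0}$ with all $N_j(z^0)\ne0$. For a small $\epsilon$ let

$$I_j(\rho)=\{x:|N_j(z^0)(x-z_j^0)|\le\rho\epsilon\},\qquad|\theta-\theta_0|<\epsilon^2.$$

In the coordinates $u_j=N_j(z^0)(z_j-z^0_j)/\epsilon$, the surface $S_\theta$ is locally $C^1$-close to the hyperplane $\sum u_j=0$. So any $q-1$ of the $z_j$ are local coordinates on it, in which $\nu_\theta$ has a smooth positive density. Since $q\ge3$, each value $z_j\in I_j(3/2)$ occurs at a point of $S_\theta$ whose other coordinates are interior to the $I_l(1)$.

Take smooth functions $\chi_j\ge0$ that are positive exactly in the interior of $I_j(1)$. Put $\bar\chi(z)=\prod\chi_j(z_j)$ and $\mathcal H=\bigoplus_jL^2(\chi_j\,dx)$. Separating diagonal and cross terms gives

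$$\int\bar\chi\,Re\;R\tilde e\,d\nu_\theta=\langle(m+H)e,\tilde e\rangle_{\mathcal H}.$$

Here $m$ is multiplication by smooth functions, positive on $I_j(3/2)$, and $H$ is an integral operator with smooth kernel. Both are smooth in $\theta$. Hence $m+H$ is nonnegative and Fredholm. Its null space $\mathcal N$ is finite-dimensional and consists of functions that are smooth on the closed intervals.

We claim that $\mathcal N$ contains only the constants $(c,\dots,c)$. Differentiating $Re=0$ in $r$ shows that $\mathcal N$ is invariant under differentiation. Its elements are therefore exponential polynomials, and by analyticity $Re=0$ on all of $S_\theta$.

Let $e_j=b_je^{\lambda x}$ be a complex eigenvector of differentiation. By (2.3), $b_ie^{\pm\lambda c_{ij}}=b_j$, which excludes real $\lambda\ne0$. If $\lambda$ is not real, restrict the identity

$$\sum_jb_jN_j(s)(\theta+|s-t_j|^2)^{a\lambda}=0$$

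to a line on which no $N_j$ vanishes identically and the $q$ quadratics are distinct. Their zeros are then simple, nonreal and distinct. Continuation around a zero of the $j$th quadratic multiplies the $j$th term by $e^{2\pi\mathrm i a\lambda}\ne1$ and leaves the others unchanged. So all $b_j=0$, a contradiction.

Thus the elements of $\mathcal N$ are polynomials. By (2.3) they satisfy $e_i(x+c_{ij})=e_j(x)=e_i(x-c_{ij})$, which proves the claim.

It follows that $m+H$ is coercive on the orthogonal complement of the constants, locally uniformly in $\theta$. If $c$ is the projection of $e$ on the constants, then $\|e-c\|^2_{\mathcal H}\lesssim\int\bar\chi(Re)^2d\nu_\theta$. To obtain (i), square the identity

$$N_j(e_j-c)=Re-\sum_{l\ne j}N_l(e_l-c)$$

and integrate against $1\{z_j\in I_j(\rho)\}\prod_{l\ne j}\chi_l\,d\nu_\theta$.

For (ii), suppose first that $f_j$ is supported in $I_j(1/2)$. Then $\tilde f=(f_j/\chi_j)_j$ is orthogonal to the constants. Solve $(m+H)\gamma=\tilde f$ in their orthogonal complement and put $\Gamma f=\bar\chi R\gamma$. The bounds follow from coercivity and the formula $\gamma=(\tilde f-H\gamma)/m$.

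In general, a partition of unity splits $f$ into tuples supported in the sides of overlapping translates $B(1/2)+c\mathbf 1$. Moving multiples of fixed bump functions between consecutive translates makes the total integral of each tuple zero. Translation along $\mathbf 1$ commutes with $R$ and multiplies $\nu_\theta$ by a constant, so the first case applies to each tuple. □

Next we construct a weight that is insensitive to marginal errors. For small $\sigma>0$ put

$$\ell=\log(1/\sigma),\qquad w(z)=\sum_{j=2,3}\sum_\pm\big(|s-s_{1j}^\pm(\Theta(z))|^2+\sigma^2\big)^{-D}.$$

PROPOSITION 2.3. *There is a compact set $K_0\subset\Omega$ such that, for all small $\sigma$ and all $\theta$ in the parameter interval, there is a smooth function $\omega_\theta$, supported in $K_0\cap\{|\Theta-\theta|\le2\sigma^5\}$, with*

$$\int\omega_\theta\,d\nu_\theta=1,\qquad\int\omega_\theta\,Re\,d\nu_\theta=0\ \text{ for all }e,\qquad\omega_\theta^2\lesssim w/\ell^2.\tag{2.4}$$

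*Its derivatives in $(z,\theta)$ up to order $q$ are $O(\sigma^{-C})$ for some $C$.*

PROOF. A partition of unity in $\theta$ allows us to work locally. Write $c_j=c_{1j}$, and put $u_2=\chi*1_{[-c_3,c_3]}$ and $u_3=-\chi*1_{[-c_2,c_2]}$. Let $p$ be the probability density proportional to $\chi(|s|)(|s|^2+\sigma^2)^{-D/2}$. Its normalizing factor and its first absolute moment are of order $1/\ell$. Define $\omega^0$ on $S_\theta$ by

$$\omega^0d\nu_\theta=\sum_{j=2,3}\sum_\pm\dot c_j\,u_j(z_j)\,p(s-s_{1j}^\pm)\,dr\,ds .$$

The total mass is $4(\dot c_2c_3-\dot c_3c_2)\int\chi$. It is not zero, because $\dot c_j/c_j=-\tanh(v)/(2\theta v)$ with $v=c_j/(2a)$, and this is strictly monotone in $v$.

We have $\int\omega^0Re\,d\nu_\theta=\sum_l\int f_le_l$, where

$$f_l(x)=\sum_{j,\pm}\dot c_j\int N_l(s)\,u_j(x+\psi_j-\psi_l)\,p(s-s_{1j}^\pm)\,ds,\qquad\sum_l\int f_l=0 .$$

If $p$ is replaced by the unit mass at zero, (2.3) turns this functional into

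$$\sum_{j=2,3}\int u_j(x)\{e_1(x+c_j)-e_1(x-c_j)\}dx=-\int e_1\Big(\sum_{j=2,3}u_j*1_{[-c_j,c_j]}\Big)'=0 .$$

Hence $f$ and each of its derivatives are $O(1/\ell)$, and the same holds for $\Gamma f$. Normalize $\omega^0-\Gamma f$, regard it as a function of $(r,s)$ on $\Omega$, and multiply it by $\chi((\Theta-\theta)/\sigma^5)$. □

REMARK 2.1. A fixed $\sigma$ suffices below unless $D=1$ and $\alpha=1$. In that case concentrating the weight near the fold points gains a factor $\sqrt{\log n}$.

**3. Estimating the dependence parameter $\beta$.** All $O_P$ statements in this section are uniform over $\mathcal F$.

The two-site estimator of [5] inverts the map $\beta\mapsto L_\beta(1,1)$ at the empirical value based on the $k$ largest observations at each site. In every model this map has a positive derivative, by the formulas in Section 2 of [5]. Replacing the empirical thresholds by the true ones changes only $O_P(\sqrt k)$ indicators. The error is therefore $O_P(k^{-1/2}+(k/n)^\alpha)$, which is $O_P(r_n^0)$ for $k\asymp n^{2\alpha/(2\alpha+1)}$. We call this the *initial estimator*.

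Now consider the $t$-model in general position, at the $q$ sites of Section 2. For convenience let the sample be $X_1,\dots,X_{2n}$. Let $\tilde\theta$ be a pilot estimator, computed from the first half, with values in the parameter interval. Let $K\subset\Omega$ be a large compact set, specified below, and put

$$W(z)=1_K(z)\big(1+w(z)1\{|\Theta(z)-\tilde\theta|\le4\sigma^5\}\big).$$

At level $k$ the empirical marginal transformations are

$$\tilde g_j(x)=\log\big(k^{-1}\#\{i\le n:X_{ij}\ge x\}\big).$$

Consider all $g_j=G_j\circ\tilde g_j$, where $G_j$ is nondecreasing on the finite range of $\tilde g_j$ and moves no point by more than $k^{-1/3}$. Let $\hat g=\hat g^{(k)}$ be a measurable minimizer, among these, of

$$\sum_{i\le n}W(\tilde g(X_i))\{\Theta(g(X_i))-\tilde\theta\}^2 .\tag{3.1}$$

Given a set $\mathcal K$ of levels, define

$$\hat\theta=\frac{\sum_{k\in\mathcal K}k^{-1}\sum_{i>n}(\omega_{\tilde\theta}\Theta)(\hat g^{(k)}(X_i))}{\sum_{k\in\mathcal K}k^{-1}\sum_{i>n}\omega_{\tilde\theta}(\hat g^{(k)}(X_i))},\tag{3.2}$$

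truncated to the parameter interval, with $\hat\theta=\tilde\theta$ if the denominator is zero. Put $\hat\beta=\sqrt{(2a-D)/\hat\theta}$. We use three choices of the tuning constants.

(a) One level $k\asymp n^{\alpha/(\alpha+1)}$, a fixed small $\sigma$, and the initial estimator as pilot.

(b) As levels, the powers of a large constant that lie in $[n^{2/5},n^{9/20}]$, and the initial estimator as pilot. We fix $\sigma$ if $D=2$, and take $\sigma=n^{-c_0}$ with a small $c_0>0$ if $D=1$.

(c) One level $k\asymp n^{\alpha/(\alpha+2)}$, a fixed small $\sigma$, and as pilot the estimator (a) applied to the first half.

THEOREM 3.1. *Consider the $t$-model with sites in general position. Use* (a) *if $\alpha<1$,* (b) *if $\alpha=1$ and* (c) *if $\alpha>1$. Then for every $M$, with $r_n$ as in* (1.2),

$$\lim_{C\to\infty}\limsup_{n\to\infty}\sup_{F\in\mathcal F}P\{|\hat\beta-\beta|>Cr_n\}=0 .$$

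The proof follows four lemmas. We first fix the sets involved. Take compact intervals $J\subset\operatorname{int}J'$ with $K_0\subset\operatorname{int}J^q$. Cover the parameter interval by finitely many neighborhoods from Proposition 2.2. For each of them take finitely many translates of $B(1)$ along $\mathbf 1$, consecutive ones overlapping, whose $j$th sides cover $J'$ for every $j$. We require that the interior of $K$ contain $K_0$ and the corresponding translates of $B(2)$. Choose compact neighborhoods $K_1\subset\operatorname{int}(K\cap J^q)$ of $K_0$ and $K^+\subset\Omega$ of $K$, and a compact interval $J_0$ with $K^+\subset\operatorname{int}J_0^q$. We modify $\Theta$ outside a neighborhood of $K^+$ so that it is smooth on $\mathbb R^q$ with compact support.

At a given level put

$$Z_{ij}=\log\{n(1-F_j(X_{ij}))/k\},\qquad\delta=(k/n)^\alpha,\qquad\tau=\tilde\theta-\theta.$$

Let $P_k$ be $n/k$ times the law of $Z_1$. Let $\hat P_k$ put mass $1/k$ at each of $Z_1,\dots,Z_n$. We regard $\tilde g_j$ and $\hat g_j$ as nondecreasing step functions of $z_j$.

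For a function $f$ on $\mathbb R^q$, let $\|f\|$ be the infimum of the total variations of the signed measures $\mu$ on boxes with $f=\int1_B\,d\mu(B)$. The first lemma is a form of the Koksma–Hlawka inequality.

LEMMA 3.1. *If $f$ vanishes outside $J_0^q$, then $|P_kf-\nu_\theta f|\lesssim\delta\|f\|$. The norm is submultiplicative, and composition with nondecreasing maps of the coordinates does not increase it. For smooth $f$ with compact support, $\|f\|\le\int|\partial_1\cdots\partial_qf|$.*

PROOF. For a box, the first statement follows from (1.1) by inclusion–exclusion; then integrate over $\mu$. Intersections of boxes, and their preimages under such maps, are boxes. Finally, $f(z)=\int1\{v\le z\le v^+\}\partial_1\cdots\partial_qf(v)\,dv$ if $v^+$ lies above the support. □

Put

$$W^+=1_{K^+}\big(1+w1\{|\Theta-\theta|\le5\sigma^5\}\big),\qquad T=\hat P_k\{W^+(\Theta-\theta)^2\}.$$

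LEMMA 3.2. *We have $ET=P_k\{W^+(\Theta-\theta)^2\}\lesssim\delta\ell$.*

PROOF. Let $\chi_0\ge0$ be a smooth cutoff, equal to 1 on $K^+$ and supported near it. The function $\chi_0(\Theta-\theta)^2$ has bounded norm and vanishes on $S_\theta$. By Lemma 3.1 this settles the case of fixed $\sigma$.

For $D=1$ we must also consider $f=\chi_0w\Psi(\Theta-\theta)$, where $\Psi(x)=x^2\chi(x/(5\sigma^5))$. Its support has volume $O(\sigma^5)$, and there

$$\partial_1\partial_2\partial_3f=\chi_0\,wN_1N_2N_3\,\Psi'''(\Theta-\theta)+O(\sigma^{-5}).$$

Now $\int|\Psi'''|\lesssim1$, and $N_1N_2N_3$ vanishes at every fold point. Integrating in the coordinates $(r,s,\Theta)$ gives

$$\|f\|\lesssim1+\int_0^1\frac{x\,dx}{x^2+\sigma^2}\lesssim\ell.$$

Since $\nu_\theta f=0$, the lemma follows. □

LEMMA 3.3. *Fix at most $k$ Borel sets $A$. With probability $1-O(1/k)$ the following holds for each of them, for all closed boxes $B=\prod I_j\subset J_0^q$, and for all $e$ such that $|e_j|\le1$ and $x+e_j(x)$ is a nondecreasing step function on $I_j$. Put $\Delta_e(z)=\Theta(z+e(z))-\Theta(z)$ and $\mathcal E^2=\sum_j\int_{I_j}e_j^2$, and let $b$ be the largest value of the $|e_j|$ at the endpoints. Then*

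$$P_k(\Delta_e^21_{A\cap B})\lesssim\hat P_k(\Delta_e^21_{A\cap B})+k^{-2}+k^{-3/4}(\mathcal E^{5/4}+b^2).$$

PROOF. We use the relative deviation inequality of Vapnik and Chervonenkis [1]. For $N$ independent observations with law $Q$ and empirical law $Q_N$, and a class of sets with at most $S$ traces on any $2N$ points, it gives

$$Q\le2Q_N+4N^{-1}\log(4S/p)$$

on the whole class, with probability at least $1-p$. We apply it conditionally on the number $N$ of points in $J_0^q$. With probability $1-O(1/k)$, this number is within a factor 2 of $kP_k(J_0^q)\asymp k$.

Let $\lambda\in[1/k,1]$ be a power of 2, and let $1\le m\lesssim k$. Consider the tuples $e^\circ$ that are sums of at most $m$ terms, each term being $\pm\lambda$ times the indicator of a half-line in one component. On $2N$ points there are at most $\binom{m+CN}{m}$ of them. So for a fixed constant $C_0$, the sets $A\cap B\cap\{|\Delta_{e^\circ}|>2C_0\lambda\}$ have

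$$\log S\lesssim m\log(2+k/m)\lesssim k^{1/4}m^{3/4}.$$

Take $p=k^{-4}$ and a union bound over $A,\lambda,m$. All these sets then satisfy $P_k\lesssim\hat P_k+(m/k)^{3/4}$. For $m=0$ they are empty.

Given $e$, put $e_j^\lambda=\operatorname{sign}(e_j)(|e_j|-\lambda)_+$. Since $e_j$ has slope $-1$ and only upward jumps, the total variation of $e^\lambda_j$ is at most

$$2\operatorname{Leb}\{|e_j|>\lambda\}+2(b-\lambda)_+.$$

Let $e_j^\circ=\lambda\lfloor e_j^\lambda/\lambda+u\rfloor$. On average over $u\in[0,1)$, its variation and its absolute initial value equal those of $e_j^\lambda$. For a suitable $u$ we therefore have $|e_j-e_j^\circ|\le2\lambda$ with

$$m(\lambda)\lesssim\min(\lambda^{-1},\mathcal E^2\lambda^{-3})+(b/\lambda)1\{\lambda<b\}$$

terms. As $\Theta$ is Lipschitz, we can choose $C_0$ so that $|\Delta_e-\Delta_{e^\circ}|\le C_0\lambda$. Hence, within $A\cap B$,

$$P_k\{|\Delta_e|>3C_0\lambda\}\lesssim\hat P_k\{|\Delta_e|>C_0\lambda\}+(m(\lambda)/k)^{3/4}.$$

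Multiply by $\lambda^2$ and sum, using $\sum_\lambda\lambda^2m(\lambda)^{3/4}\lesssim\mathcal E^{5/4}+b^2$. □

Put $A_0=K_1\cap\{|\Theta-\theta|\le3\sigma^5\}$. Call a level *good* if

- $|\tilde g_j(x)-x|\le k^{-1/3}$ on $J_0$ for all $j$;
- $\hat P_k(J_0^q)\le 2P_k(J_0^q)$;
- Lemma 3.3 holds for the sets $J_0^q$ and $A_0\cap\{2^i\le w<2^{i+1}\}$.

By Doob's inequality for the marginal empirical processes, a level is good with probability $1-O(k^{-1/3})$. So with probability tending to one, all levels in $\mathcal K$ are good and $|\tau|\le\sigma^5/2$. We work on this event from now on, with $n$ large.

LEMMA 3.4. *Put $v=T+\delta\ell+\sigma^{-11}(k^{-2}+\tau^2)$. There is a constant $c$, $|c|\le2k^{-1/3}$, such that $e_j(x)=\hat g_j(x)-x-c$ satisfies*

$$\sum_j\int_{J'}e_j^2\lesssim v,\qquad P_k\{w\,(\Theta\circ\hat g-\theta)^21_{A_0}\}\lesssim v .$$

PROOF. A displacement of order $k^{-1/3}=o(\sigma^5)$ changes $w$ by a bounded factor. Therefore $W\circ\tilde g\lesssim W^+$ everywhere, $W\circ\tilde g\gtrsim w$ on $A_0$, and $W\circ\tilde g\ge1$ on the chosen translates of $B(3/2)$.

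Truncating the true values $Z_{ij}$ to within $k^{-1/3}$ of $\tilde g_j$ gives a competitor in (3.1). It equals $Z_i$ at all points of positive weight. With $\Delta=\Theta\circ\hat g-\Theta$, minimality gives

$$\hat P_k\{(W\circ\tilde g)\Delta^2\}\le4\hat P_k\{(W\circ\tilde g)(\Theta-\tilde\theta)^2\}\lesssim T+\sigma^{-4}\tau^2.\tag{3.3}$$

Put $v_0=T+\delta+k^{-2}+\sigma^{-4}\tau^2$.

Consider one translate of the boxes, again denoted by $B(\rho)$. Let $c$ be the constant that Proposition 2.2(i) assigns to $(\hat g_j(x)-x)_j$. Define $e$ accordingly, and let $\mathcal E(\rho)$ and $b(\rho)$ be the quantities of Lemma 3.3 for $B(\rho)$. Since $\Theta$ is invariant along $\mathbf 1$,

$$\Delta=\Delta_e=Re+O(k^{-1/3}|e|).$$

Proposition 2.2(i), with the remainder absorbed, gives $\mathcal E(\rho)^2\lesssim\nu_\theta(\Delta^21_{B(\rho)})$. Also $\|\Delta^21_{B(\rho)}\|\lesssim1$. By Lemmas 3.1 and 3.3 and (3.3),

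$$\mathcal E(\rho)^2\lesssim v_0+k^{-3/4}\mathcal E(\rho)^{5/4}+k^{-3/4}b(\rho)^2 .$$

Young's inequality absorbs the middle term at a cost $O(k^{-2})$. Integrating over $\rho$ in an interval of length $0.1$ then yields

$$\mathcal E(\rho)^2\lesssim v_0+k^{-3/4}\mathcal E(\rho+0.1)^2,\qquad1\le\rho\le1.4 .$$

Three iterations give $\mathcal E(1)^2\lesssim v_0+k^{-9/4}\lesssim v_0$. The constants $c$ of overlapping translates therefore differ by $O(v_0^{1/2})$. This proves the first statement, with $v_0$ in place of $v$.

Choose a box between $J^q$ and $J'^q$ whose endpoint values satisfy $b^2\lesssim\sum_j\int_{J'}e_j^2$. Apply Lemma 3.3 to the sets $A_0\cap\{2^i\le w<2^{i+1}\}$, multiply by $2^i$ and sum. Since $w\lesssim\sigma^{-4}$, (3.3) and Young's inequality give

$$P_k(w\Delta^21_{A_0})\lesssim v_0+\sigma^{-4}(k^{-2}+k^{-3/4}v_0^{5/8})\lesssim v_0+\sigma^{-11}k^{-2}.$$

Now write $\Theta\circ\hat g-\theta=\Delta+(\Theta-\theta)$ and use Lemma 3.2. □

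PROOF OF THEOREM 3.1. Condition on the first half of the sample, and let $f=\omega_{\tilde\theta}\cdot(\Theta-\theta)$. The numerator of $\hat\theta-\theta$ has conditional mean $\sum_kP_k(f\circ\hat g)$. The function $f\circ\hat g$ vanishes outside $A_0\subset J^q$. If the ratio of consecutive levels is large enough, no observation contributes at two levels. The conditional variance is then at most $\sum_kk^{-1}P_k\{(f\circ\hat g)^2\}$.

For $z\in S_\theta\cap J^q$, Taylor's formula at the point $z+c\mathbf 1\in S_\theta$ gives

$$f(\hat g(z))=\omega_\theta(z+c\mathbf 1)\,Re(z)+O\{\sigma^{-C}(|e(z)|^2+\tau^2)\}.$$

The first term has $\nu_\theta$-integral zero, by (2.4) and translation. Lemmas 3.1 and 3.4, with the last bound in (2.4), now show that

$$|P_k(f\circ\hat g)|\lesssim\sigma^{-C}v,\qquad P_k\{(f\circ\hat g)^2\}\lesssim v/\ell^2 .$$

Each term of the denominator of (3.2) has conditional mean $1+O\{\sigma^{-C}(\delta+k^{-1/3}+|\tau|)\}$ and conditional variance $O(\sigma^{-C}/k)$. For small $c_0$ the denominator is thus $|\mathcal K|(1+o_P(1))$.

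Suppose that $\sigma^{-11}(k^{-2}+\tau^2)=O_P(\delta)$ uniformly over the levels. By Lemma 3.2 and Markov's inequality,

$$\hat\theta-\theta=O_P\bigg(\sigma^{-C}\max_{k\in\mathcal K}\Big(\frac kn\Big)^\alpha+\frac1{|\mathcal K|}\Big\{\sum_{k\in\mathcal K}\frac{(k/n)^\alpha}{k\ell}\Big\}^{1/2}\bigg).\tag{3.4}$$

In case (a), for any $\alpha$, we have $\delta\asymp1/k$ and $\tau^2=O_P(n^{-2\alpha/(2\alpha+1)})=O_P(\delta)$. So (3.4) is $O_P(n^{-\alpha/(\alpha+1)})$.

In case (c) we have $\delta\asymp k^{-2}$, and $\tau=O_P(1/k)$ by case (a). So (3.4) is $O_P(k^{-3/2})=O_P(r_n)$.

In case (b) we have $n^{-3/5}\le\delta\le n^{-11/20}$, $k^{-2}\le n^{-4/5}$ and $\tau^2=O_P(n^{-2/3})$. For small $c_0$ the supposition holds and the first term of (3.4) is negligible. The second term is $(n|\mathcal K|\ell)^{-1/2}\asymp r_n$. □

**4. Lower bounds.** The rates obtained in Section 3 cannot be improved by any estimator, whether or not it is based on ranks.

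THEOREM 4.1. *Let $M$ be large enough. For the normal and exponential models at any sites, and for the $t$-model at two sites, there is $c>0$ such that, for all large $n$,*

$$\inf_{\hat\beta}\sup_{F\in\mathcal F}P\{|\hat\beta-\beta|\ge cr_n^0\}\ge1/4 .$$

THEOREM 4.2. *For the $t$-model at any $d\ge2$ sites, the same statement holds with $r_n$ in place of $r_n^0$.*

It suffices to find two parameter values at the required distance such that every test between them has error probabilities adding up to at least $1/2$ for some pair of laws in $\mathcal F$. The proofs are given after four lemmas. The first uses a familiar Ramsey argument to reduce the problem to ranks.

LEMMA 4.1. *Suppose that two laws with continuous marginals give distributions of the rank array at total variation distance at most $1/4$. For every test there are laws with the same two copulas and with continuous marginals for which its error probabilities add up to at least $1/2$.*

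PROOF. The product Ramsey theorem [13] states the following. For any finite coloring of the $d$-tuples of $n$-subsets of $\mathbb N$, and any $N$, there are $N$-sets $A_1,\dots,A_d$ all of whose $d$-tuples of $n$-subsets have the same color.

Such a tuple can be arranged as an $n\times d$ array $x$ in $(n!)^d$ ways. Color the tuple by the averages of the test over the cubes $x+[0,1]^{nd}$, rounded to accuracy $0.01$. Choose $N$ and a partition of each axis into $N$ intervals such that, under both laws, with probability at least $0.99$ no interval contains two observations.

Map the $m$th interval of axis $j$ by

$$x\mapsto a_{jm}+(1-\epsilon)U_{jm}+\epsilon/(1+e^{-x}),$$

where $a_{jm}$ is the $m$th element of $A_j$ and the $U_{jm}$ are independent and uniform on $(0,1)$. These maps are strictly increasing, so they preserve copulas and continuity of marginals. Given data in distinct intervals, the fractional parts of the images are within $nd\epsilon<0.01$ in total variation of independent uniform variables, for small $\epsilon$.

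Averaged over the $U_{jm}$, each error probability is therefore within $0.03$ of that of a randomized rank test. The two errors of that test add up to at least $3/4$. Some realization of the $U_{jm}$ gives the result. □

We now construct the laws for Theorem 4.2, by giving each observation its own slightly perturbed parameter. The notation of Section 3 is no longer in force. Let $\theta_0$ be an interior parameter value, and let $\varepsilon=cr_n$ and $\theta_1=\theta_0+\varepsilon$. Implied constants do not depend on $c\in(0,1]$.

If $D=2$, put $\sigma(s)=1$. If $D=1$, let $\sigma(s)$ be the distance from $s$ to the set of all fold points for $\theta_0$ and $\theta_1$, truncated at 1. Put $\eta(s)=(1+|s|^2)^{-1}$. Let $u,s,\zeta$ be independent, where $u$ is uniform on $(0,1)$, $s$ has density proportional to $\eta^a$, and $\zeta$ has density proportional to $(1-\zeta^2)_+^4$. Note that $P\{\sigma\le x\}\lesssim x$. Define

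$$\delta=u^\alpha,\qquad h=\frac{\theta_0}8\big(\sqrt{\delta\sigma}+\delta\big),\qquad m=\begin{cases}\chi(\delta/(\varepsilon\sigma)),&\alpha\le1,\\ \chi(\delta/\varepsilon),&\alpha>1.\end{cases}$$

For $0\le p\le1$ let $F^{(p)}$ be the law of $-z$, where

$$z_j=\log u+a\log\eta(s)+\psi_j(s,\vartheta),\qquad\vartheta=\theta_0+p\varepsilon m+h\zeta .\tag{4.1}$$

Its marginals are continuous, and $z_j-\log u$ is bounded.

LEMMA 4.2. *For large $M$, the laws $F^{(0)}$ and $F^{(1)}$ satisfy* (1.1) *with parameters $\theta_0$ and $\theta_1$.*

PROOF. The functions $f_j=\eta^{-a}e^{-\psi_j}$ are bounded above and below and have bounded derivatives in $\vartheta$. For small $x$ put $H(s,\vartheta)=\max_jx_jf_j$ and $\delta_x=|x|^\alpha$. The event that $e^{z_j}\le x_j$ for some $j$ is $\{u\le H(s,\vartheta)\}$. Moreover, $EH(s,\theta)$ is a positive constant times $L_\beta(x)$. It suffices to prove

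$$P\{u\le H(s,\vartheta)\}=EH(s,\theta)+O(|x|\delta_x).\tag{4.2}$$

Indeed, (4.2) shows that the marginal quantile functions of $e^{z_j}$ are linear up to $O(x^{1+\alpha})$, and $L_\beta$ is homogeneous and Lipschitz.

First take $\vartheta=\theta+h\zeta$ with $\theta\in\{\theta_0,\theta_1\}$. Put $u_0=H(s,\theta)\asymp|x|$. The perturbation affects the event only if $u/u_0=1+O(\sqrt{\delta_x})$. On that range $h=h_0+O(\delta_x)$, where $h_0=(\theta_0/8)\sqrt{u_0^\alpha\sigma}$. So the conditional probability given $s$ and $\zeta$ is

$$H(s,\theta+h_0\zeta)+O(|x|\delta_x).\tag{4.3}$$

Let $i$ attain the maximum in $H(s,\theta)$. Since $E\zeta=0$, the term $x_if_i(s,\theta+h_0\zeta)$ has $\zeta$-mean $H(s,\theta)+O(|x|\delta_x)$. Since $|\dot\Lambda_{ij}|\lesssim|\Lambda_{ij}|\lesssim1$, the maximum exceeds this term by at most a constant times

$$|x|\sum_{j\ne i}h_0|\Lambda_{ij}|\,1\{|\Lambda_{ij}-\log(x_i/x_j)|\le Ch_0\}.$$

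In the notation of Proposition 2.1, $\sigma\lesssim(1-\xi^2)^{1-D/2}$. The law of $s$ is within constant factors of the one in that proposition. Put $g=(1-\xi^2)^{(2-D)/4}$. By (2.2), the expectation of the summand belonging to a pair $i,j$ is at most a constant times

$$\sup_v\int_{-1}^1\frac{\sqrt{\delta_x}}{g}\,1\{|\xi-v|\le C\sqrt{\delta_x}\,g\}\,d\xi .$$

For $D=2$ this is $O(\delta_x)$. For $D=1$ the range $1-|\xi|\le C'\delta_x^{2/3}$ contributes $O(\delta_x)$. On the remaining range, if $C'$ is large, the indicator forces $g(\xi)\asymp g(v)$, and the contribution is again $O(\delta_x)$. This proves (4.2) for $\vartheta=\theta+h\zeta$, and in particular for $F^{(0)}$.

Under $F^{(1)}$, $\vartheta$ differs from $\theta_1+h\zeta$ by $\varepsilon(1-m)$. For $u\lesssim|x|$ this difference is zero unless $\sigma\lesssim\delta_x/\varepsilon$, an event of probability $O(\delta_x/\varepsilon)$. On that event its effect lies between those of replacing $x$ by $(1\pm C\varepsilon)x$. By (4.3), this changes the conditional probability by $O(|x|(\varepsilon+\delta_x))$. So (4.2) holds for $F^{(1)}$ as well. □

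From now on we replace $\delta$ by $u^\alpha+n^{-2\alpha}\chi(n^2u)$. This changes the law of a sample of size $n$ by at most $2/n$ in total variation. It keeps $h$ away from zero, and the first two derivatives of $\log h$ in $\log u$ remain bounded.

In the next two lemmas $\alpha>1$. For a sample from (4.1) define the gaps

$$g_{ij}=1\wedge\min_{i'\ne i}|z_{ij}-z_{i'j}|.$$

Let $G_i$ be the second smallest of $g_{i1},\dots,g_{id}$, and put

$$Q_i=\frac{\varepsilon\eta_i}{G_i+h_i\eta_i},\qquad S=\sum_iE\big\{(1-\zeta_i^2)^{-2}\min(Q_i,Q_i^2)\big\}.$$

LEMMA 4.3. *Uniformly in $p$, we have $S\lesssim c^{4/3}$.*

PROOF. Condition on $(u,s,\zeta)$ for one observation, drop its index, and put $k=\max(1,nu)$. Another observation, marked by primes, can be within distance 1 in some coordinate only if $u'\asymp u$.

On that range $\varepsilon|m(u')-m(u)|\lesssim\delta(u)$. Put $h_*=h(u,s')$ and $\theta_*=\theta_0+p\varepsilon m(u)$. Given $s'$, the density of $(\log u',\vartheta')$ on that range is at most

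$$Cuh_*^{-1}1\{|\vartheta'-\theta_*|\le Ch_*\}.\tag{4.4}$$

In particular $z'_j$ has density $O(u)$ within distance 1 of $z_j$.

Write $G=\min(G',G'')$. Here $G'$ is the least maximum of two distances, in different coordinates, to two different observations, truncated at 1. The variable $G''$ is the least such maximum for a single observation. By independence, $P\{G'\le x\}\lesssim(kx)^2$.

For $G''$, fix $j\ne l$ and put $\Lambda=z_j-z_l$. We claim that

$$E\big\{(|z_j'-z_j|+|z_l'-z_l|)^{-4/3};\,|z'_j-z_j|\le1\big\}\lesssim u\,E|\Lambda_{jl}(s',\theta_*)-\Lambda|^{-1/3}\lesssim u|\Lambda|^{-1/3}.$$

For the first step use (4.4). Integration over $\log u'$ gives a multiple of $|\Lambda_{jl}(s',\vartheta')-\Lambda|^{-1/3}$. For fixed $s'$, the derivative of $\Lambda_{jl}$ in $\vartheta'$ has constant sign and varies only by a bounded factor. The mean of $|x|^{-1/3}$ over an interval is at most a constant times its value at any point of that interval. So we may replace $\vartheta'$ by $\theta_*$.

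The second step follows from Proposition 2.1, because for $0<|x|\le1$

$$E|\xi-x|^{-1/3}\lesssim|x|^{-1/3}+\frac1{|x|}\int_{-1}^1\frac{1\{|\xi-x|<|x|/2\}}{|\xi-x|^{1/3}(1-\xi^2)^{1/2}}\,d\xi\lesssim|x|^{-1/3}.$$

Let $\varrho$ be the distance from $s$ to the nearest perpendicular bisector of two sites (midpoint, if $D=1$), truncated at 1. Then $|\Lambda|\gtrsim\eta\varrho$, so

$$E\{G''^{-4/3};G''<1\}\lesssim k(\eta\varrho)^{-1/3}.$$

Fix $0<\gamma<1$. If $kh>1$, use $Q\le\varepsilon/h$. Otherwise use $Q^2\le\varepsilon^2h^{-2\gamma}G'^{\,2\gamma-2}$ when $G=G'$, and $\min(Q,Q^2)\le(\varepsilon\eta/G'')^{4/3}$ when $G<G'$. This gives

$$E\{\min(Q,Q^2)\mid u,s,\zeta\}\lesssim\varepsilon^2k^2(kh)^{-2\gamma}+\varepsilon^{4/3}k\varrho^{-1/3}1\{kh\le1\}.\tag{4.5}$$

The bound does not involve $\zeta$, and $E(1-\zeta^2)^{-2}<\infty$.

Put $u_*=n^{-2/(\alpha+2)}$ and $k_*=nu_*$. Then $\varepsilon=ck_*^{-3/2}$ and $(kh)^2\gtrsim\sigma(u/u_*)^{2+\alpha}$. Also $E\sigma^{-\gamma}\lesssim1$ and $E\{\varrho^{-1/3};\sigma\le x\}\lesssim\min(1,x^{2/3})$.

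Multiply (4.5) by $n$ and integrate. Take $\gamma<1/(2+\alpha)$ for $u\le u_*$, and $3/(2+\alpha)<\gamma<1$ for $u>u_*$. The first term then contributes $O(\varepsilon^2k_*^3)=O(c^2)$. The second contributes at most a constant times

$$n\varepsilon^{4/3}\int_0^1k\min\{1,(u_*/u)^{2(2+\alpha)/3}\}\,du\lesssim\varepsilon^{4/3}k_*^2=c^{4/3}.\qquad\square$$

LEMMA 4.4. *If $0\le T\le1$ is a function of the ranks, then $|\frac d{dp}E_pT|\lesssim S^{1/2}+S$.*

PROOF. Condition on $s_1,\dots,s_n$, and put $r_i=\log u_i$. The variables $(r_i,\vartheta_i)$ have joint density $f\propto\exp(-\sum\Phi_i)$, where

$$\Phi_i=-r_i+\log h_i-4\log(1-\zeta_i^2),\qquad\zeta_i=(\vartheta_i-\theta_0-p\varepsilon m_i)/h_i .$$

In these coordinates the $z_{ij}$ do not depend on $p$, and $\partial_pf=-\operatorname{div}(f\sum_i\varepsilon m_i\partial_{\vartheta_i})$. We remove from this vector field a part that preserves ranks. Put

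$$\lambda_i=\chi\Big(\frac{G_i}{h_i\eta_i}\Big),\qquad b_i=\frac{\sum_jg_{ij}^{-1}\dot\psi_j(s_i,\vartheta_i)}{\sum_jg_{ij}^{-1}},$$

and write $\varepsilon m_i\partial_{\vartheta_i}=V_i+W_i$, with

$$V_i=\varepsilon m_i(1-\lambda_i)(\partial_{\vartheta_i}-b_i\partial_{r_i}),\qquad W_i=\varepsilon m_i\{\lambda_i\partial_{\vartheta_i}+(1-\lambda_i)b_i\partial_{r_i}\}.$$

The fields $V=\sum V_i$ and $W=\sum W_i$ are bounded and Lipschitz.

If $g_{ij}=0$, then either $\lambda_i=1$ or $b_i=\dot\psi_j$. In both cases $Vz_{ij}=0$. Thus $V$ is tangent to every hypersurface $\{z_{ij}=z_{i'j}\}$. Moreover, $f$ vanishes at $|\zeta_i|=1$ and decays as $r_i\to-\infty$, and $m_i=0$ near $r_i=0$. By the divergence theorem, $\operatorname{div}(fV)$ has integral zero over each set on which the ranks are constant. With $\mathcal DW=f^{-1}\operatorname{div}(fW)$ we obtain

$$\Big|\frac d{dp}E_pT\Big|\le E|\mathcal DW|.$$

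Split $W_i=W_i'+W_i''$, where $W_i'=\chi(Q_i)W_i$. We estimate derivatives in the rescaled coordinates $(r_i,\eta_i\vartheta_i)$. Since $\dot\psi_j=O(\eta)$ and $\ddot\psi_j=O(\eta^2)$, the gaps have bounded gradients. The weights $g_{ij}^{-1}/\sum_lg_{il}^{-1}$ have gradients $O(1/G_i)$. The functions $\lambda_i$ and $\chi(Q_i)$ have gradients $O(1/(G_i+h_i\eta_i))$. Also $|W_i|\lesssim\varepsilon\eta_i\lesssim Q_i$. Hence the Hilbert–Schmidt norms satisfy

$$|\nabla W_i'|\lesssim Q_i1\{Q_i\le2\},\qquad|\nabla W_i''|\lesssim Q_i1\{Q_i\ge1\}.$$

The first two $r$-derivatives of $\varepsilon m$ are $O(\delta)$, hence $O(h)$. So the derivatives of $\zeta_i$ of order at most two are $O(1)$, with a factor $1/h_i$ for each differentiation in $\vartheta_i$. The coefficient of $\partial_{r_i}$ in $W_i$ is $O(Q_i)$, and that of $\partial_{\vartheta_i}$ is $O(h_iQ_i)$. Therefore

$$|W_i\Phi_i|\lesssim\frac{Q_i}{1-\zeta_i^2},\qquad|\nabla^2\Phi_i(W_i,W_i)|\lesssim\frac{Q_i^2}{(1-\zeta_i^2)^2}.$$

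Two integrations by parts give

$$E(\mathcal DW')^2=E\Big\{\operatorname{tr}\big[(\nabla W')^2\big]+\sum_i\nabla^2\Phi_i(W_i',W_i')\Big\}.$$

The identity extends from smooth compactly supported fields to $W'$ by approximation, since $f$ vanishes to fourth order at $|\zeta_i|=1$. The trace is unchanged by the rescaling and is at most $\sum_i|\nabla W_i'|^2$.

After averaging over the $s_i$ we get $E(\mathcal DW')^2\lesssim S$. The triangle inequality gives $E|\mathcal DW''|\lesssim S$. □

PROOF OF THEOREM 4.1. In each case, the exponent measure in logarithmic coordinates is the image of a measure $e^{\gamma r}q_\beta(v)\,dr\,dv$ under

$$z_j=\gamma Y_j,\qquad Y_j=r+b_j(v),\qquad\min_jb_j(v)=0 .$$

Here $\gamma=\gamma(\beta)>0$ is smooth, the $b_j$ do not depend on $\beta$, and the normalized densities $q_\beta$ have locally bounded Fisher information. We verify this first.

In the normal and exponential models, $\phi_\beta\propto e^{-\gamma\psi}$ with $\gamma=\beta^2$ or $\beta$ and a fixed function $\psi$. Take $v=s$, $\psi_*(s)=\min_j\psi(s-t_j)$, $b_j=\psi(s-t_j)-\psi_*$ and $q_\beta\propto e^{-\gamma\psi_*}$.

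In the $t$-model at two sites, take $\gamma=c_{12}$, $v=\Lambda_{12}/\gamma\in[-1,1]$, $b_1=v_+$ and $b_2=v_-$. By Proposition 2.1,

$$q_\beta(v)\propto(1-\kappa|\xi|)^{-a}\pi(\xi)\frac{\partial\xi}{\partial v},\qquad\xi=\kappa^{-1}\tanh(v\operatorname{artanh}\kappa).$$

The smooth function $\partial\xi/\partial\beta$ vanishes at $v=0,\pm1$, so it is $O(|\xi|(1-\xi^2))$. By (2.2), $\partial_\beta\log q_\beta$ is bounded.

Fix an interior $\beta_0$. Put $u_*=n^{-1/(2\alpha+1)}$, $\varepsilon=cu_*^\alpha=cr_n^0$ and $\beta_1=\beta_0+\varepsilon$. Define a law $P_0$ for $Y$ by using the above measure for $\beta_0$ on $\{e^{\gamma(\beta_0)r}\le1/d\}$. This set has mass at most 1. Spread the remaining mass uniformly over a cube on which all $e^{\gamma(\beta_0)Y_j}>1/d$. For $X=-Y$, the left side of (1.1) is zero when $\max x_j\le1/d$.

Obtain $P_1$ from $P_0$ by replacing its part on $\{e^{\gamma(\beta_0)r}\le u_*\}$ with the multiple of the measure for $\beta_1$ that has the same mass. This mass is of order $u_*$, and the two conditional laws have Hellinger distance $O(\varepsilon)$. So $P_0$ and $P_1$ have squared Hellinger distance $O(u_*\varepsilon^2)=O(c^2/n)$ and total variation distance $O(u_*\varepsilon)$.

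For $P_1$ and $\beta_1$, the left side of (1.1) is zero when $\max x_j\le u_*/d$. Elsewhere it differs from that for $P_0$ and $\beta_0$ by $O(u_*\varepsilon+\varepsilon|x|)=O(|x|^{1+\alpha})$. Hence both laws belong to $\mathcal F$ for large $M$. For small $c$ their $n$-fold products are at total variation distance at most $1/2$. □

PROOF OF THEOREM 4.2. We compare $F^{(0)}$ and $F^{(1)}$, which belong to $\mathcal F$ by Lemma 4.2.

If $\alpha>1$, Lemmas 4.3 and 4.4 show that the laws of the ranks are at total variation distance $O(c^{2/3}+1/n)$. Take $c$ small and apply Lemma 4.1.

If $\alpha\le1$, reveal $(u,s,\vartheta)$ for every observation. Given $u$ and $s$, the law of $\vartheta$ belongs to a location family with Fisher information of order $h^{-2}$. The squared Hellinger distance between the two samples is therefore at most a constant times

$$n\varepsilon^2E\big[(\delta\sigma)^{-1}1\{\delta\le2\varepsilon\sigma\}\big].$$

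For $\alpha<1$, integration over $u$ bounds this by a constant times

$$n\varepsilon^{1+1/\alpha}E\sigma^{1/\alpha-2}\lesssim c^{1+1/\alpha}.$$

For $\alpha=1$ we have $\int_0^1du/\delta\lesssim\log n$, and the indicator forces $\sigma\gtrsim n^{-2}$. The bound is then of order $n\varepsilon^2(\log n)^{2/D}=c^2$. In both cases a small $c$ completes the proof. □

## REFERENCES

[1] ANTHONY, M. and SHAWE-TAYLOR, J. (1993). A result of Vapnik with applications. *Discrete Appl. Math.* **47** 207–217.

[2] AULBACH, S. and FALK, M. (2011). Local asymptotic normality in $\delta$-neighborhoods of standard generalized Pareto processes. arXiv:1108.0921.

[3] BLASCHKE, W. and BOL, G. (1938). *Geometrie der Gewebe*. Springer, Berlin.

[4] BÜCHER, A., CHOI, Y., EFFERTZ, K. and VOLGUSHEV, S. (2026). Empirical tail dependence functions in high dimensions: Uniform linearizations and inference. arXiv:2604.00585.

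[5] DE HAAN, L. and PEREIRA, T. T. (2006). Spatial extremes: Models for the stationary case. *Ann. Statist.* **34** 146–168.

[6] DREES, H. and HUANG, X. (1998). Best attainable rates of convergence for estimators of the stable tail dependence function. *J. Multivariate Anal.* **64** 25–47.

[7] EINMAHL, J. H. J., KIRILIOUK, A., KRAJINA, A. and SEGERS, J. (2016). An M-estimator of spatial tail dependence. *J. R. Stat. Soc. Ser. B* **78** 275–298.

[8] EINMAHL, J. H. J., KRAJINA, A. and SEGERS, J. (2012). An M-estimator for tail dependence in arbitrary dimensions. *Ann. Statist.* **40** 1764–1793.

[9] EINMAHL, J. H. J. and VAN DEN AKKER, R. (2011). Superefficient estimation of the marginals by exploiting knowledge on the copula. *J. Multivariate Anal.* **102** 1315–1319.

[10] FALK, M. (2011). Local asymptotic normality in a stationary model for spatial extremes. *J. Multivariate Anal.* **102** 48–60.

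[11] FOUGÈRES, A.-L., DE HAAN, L. and MERCADIER, C. (2015). Bias correction in multivariate extremes. *Ann. Statist.* **43** 903–934.

[12] GENTON, M. G., MA, Y. and SANG, H. (2011). On the likelihood function of Gaussian max-stable processes. *Biometrika* **98** 481–488.

[13] GRAHAM, R. L., ROTHSCHILD, B. L. and SPENCER, J. H. (1990). *Ramsey Theory*, 2nd ed. Wiley, New York.

[14] HALL, P. and WELSH, A. H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. *Ann. Statist.* **12** 1079–1084.

[15] SCHICK, A. (1986). On asymptotically efficient estimation in semiparametric models. *Ann. Statist.* **14** 1139–1151.
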